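\documentclass[10pt]{iopart}
\usepackage{iopams}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\de{\partial}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\h{\hat h}
\def\D{{\cal D}}
\def\O{{\cal O}}

\begin{document}

\title[Convergent series for extreme-mass-ratio merger waveforms]{Convergent series for the binary black hole merger waveform in the extreme mass ratio limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a small mass that plunges from the Last Stable Orbit (LSO) into a Schwarzschild black hole. Each Regge-Wheeler-Zerilli multipole with $m\neq0$ has an early-time expansion in inverse powers of the orbital phase, whose coefficients are finite combinations of circular-orbit quantities. We prove that this expansion diverges whenever the circular-orbit amplitude is nonzero. We also prove that its Borel sum is the exact waveform at \emph{every} retarded time, including merger, ringdown and tail. This gives an explicit convergent series of rational functions, and a second resummation with error $\O(\rme^{-c\sqrt N})$ after $N$ terms. No matching to quasi-normal modes, fit or integration along the orbit is involved. The result extends to the leading radiation-reaction correction, of order $\nu^{4/5}$ in the mass ratio $\nu$. For the plunges from unstable circular orbits that end eccentric inspirals, we obtain a power series that converges geometrically at all times, for all multipoles.
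\end{abstract}

\section{Introduction}
\label{sec:intro}

The merger is the part of a binary black hole signal that is least understood analytically. This is so even when the symmetric mass ratio $\nu$ tends to zero. In that limit a quasi-circular inspiral ends in a universal plunge, the geodesic that leaves the Last Stable Orbit (LSO) in the infinite past~\cite{BD00,OT00}, and the radiation obeys the linear equations of Regge and Wheeler~\cite{RW57} and Zerilli~\cite{Z70}.

Nagar, Damour and Tartaglia~\cite{NDT} solved these equations numerically for a particle driven by radiation reaction, and observed the approach to a universal signal. They reproduced its quadrupolar phase to $3\%$ of a cycle by matching an Effective One Body (EOB) waveform to five quasi-normal modes (QNMs). Both sides of this comparison have since been refined~\cite{DN07,BN10}, but current test-mass EOB models still attach a phenomenological merger-ringdown signal~\cite{Nish26}. The radiation of the geodesic plunge itself has been computed by numerical integration in the frequency domain~\cite{HK11,FO18,KCP26}. Numerical waveforms also exist for the \emph{critical plunges}, which start from unstable circular orbits and terminate eccentric inspirals~\cite{Fag25,Lhost26}.

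The work closest to ours is that of K\"uchler, Comp\`ere and Pound~\cite{KCP26} and Bourg {\it et al.}~\cite{Bourg26}. They describe the early signal by a stationary-phase approximation and the late signal by a QNM sum. For $\ell=m=2$ and a black hole of mass $M$, reference~\cite{Bourg26} finds the first accurate to $1\%$ until $7.40M$ before the amplitude peak, and the second from $10.36M$ after it. It reports that further terms do not close this gap. Decompositions of the Green function~\cite{DeA26,Ma26,Su26} and rational approximations to the black hole response~\cite{Weller26} do reach the merger, but they require a response to be integrated along the trajectory. Plunge waveforms have been derived analytically from circular-orbit ones in the throat of a nearly extremal Kerr black hole~\cite{HPS14,CFHL18}, using a conformal symmetry that Schwarzschild spacetime lacks.

To our knowledge, no expansion of the Schwarzschild plunge waveform with explicit coefficients has been shown to converge from the early plunge through the ringdown. Here we construct such expansions. The summation techniques are classical~\cite{Sokal80,DR07,LGZJ80}. The new ingredient is that the waveform is holomorphic in the orbital phase on a half-plane whose edge passes through the horizon crossing. Since that event is seen at infinite retarded time, the half-plane contains the whole signal.

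Section~\ref{sec:particle} proves two inequalities for the complexified orbit, and section~\ref{sec:perturbations} writes the waveform in a form that can be continued to complex phase. Section~\ref{sec:critical} treats the critical plunges, which are simpler. Section~\ref{sec:lso} contains the main result, theorem~\ref{th:lso}. We set $G=c=M=1$. Constants denoted by $C$ may change from line to line and may depend on $(\ell,m)$.

\section{Relative dynamics of the plunge}
\label{sec:particle}

We consider the equatorial geodesic that falls inwards from the circular orbit of radius $r_0\in[4,6]$ and frequency $\Omega=r_0^{-3/2}$~\cite{Chandra}. The LSO plunge has $r_0=6$. An inspiral that reaches the separatrix with eccentricity $e$ has $r_0=(6+2e)/(1+e)$. The specific energy and angular momentum are $\hat H=(r_0-2)/\sqrt{r_0(r_0-3)}$ and $p_\varphi=r_0/\sqrt{r_0-3}$. With $A=1-2/r$, the equations of motion are
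\begin{equation}
\fl \left(\frac{\rmd}{\rmd\varphi}\frac1r\right)^2=2\left(\frac1r-\frac1{r_0}\right)^2\left(\frac1r+\frac2{r_0}-\frac12\right),\qquad
\frac{\rmd t}{\rmd\varphi}=\frac{\hat Hr^2}{p_\varphi A}\ .
\label{eq:geo}
\end{equation}
We put $\varphi=0$ at the horizon crossing and define $z$, $\gamma$ and $\sigma>0$ by
\begin{equation}
z=-\frac{\varphi}{\sqrt{r_0}}\ ,\qquad \gamma=\frac{6-r_0}{4}\ ,\qquad A=\frac{4}{r_0}(1-\sigma^2)\ .
\end{equation}
Thus $0\le\gamma\le1/2$, and $z$ decreases from $+\infty$ to $0$ during the plunge. In terms of $r_*=r+2\ln(r/2-1)$, equations~(\ref{eq:geo}) become
\begin{equation}
\fl \frac{\rmd\sigma}{\rmd z}=\gamma-\sigma^2\ ,\qquad
\frac{\rmd t}{\rmd z}=-\frac{(1-\gamma)r^2}{1-\sigma^2}\ ,\qquad
\frac{\rmd r_*}{\rmd t}=\frac{p_{r_*}}{\hat H}=-\frac{\sigma(\sigma^2-\gamma)}{1-\gamma}\ ,
\end{equation}
with $\sigma(0)=1$. The solution is
\begin{equation}
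\fl \sigma=\frac{1+\gamma v}{1+v}\ ,\qquad r=\frac{r_0(1+v)^2}{\Delta}\ ,\qquad
v=\frac{\tanh(\sqrt\gamma\,z)}{\sqrt\gamma}\ ,\qquad \Delta=\alpha+2v+\beta v^2\ ,
\end{equation}
where $\alpha=3-2\gamma=r_0/2$ and $\beta=1-2\gamma+2\gamma^2$. For $\gamma=0$ we have $v=z$.

Let $R_*$ be the tortoise coordinate of the particle. Its retarded time $u=t-R_*$ satisfies
\begin{equation}
J\equiv-\frac{\rmd u}{\rmd z}=\frac{r_0^2(1+v)^3\,[1+v+(1-\gamma)v^2]}{v\,\Delta^2}\ .
\label{eq:J}
\end{equation}
We have $J\to r_0^2$ as $z\to\infty$ and $J\simeq4/z$ as $z\to0$. Hence $u(z)$ maps $0<z<\infty$ one-to-one onto the whole real line, and we may use $z$ as the time variable of the waveform. We fix the origin of time by
\begin{equation}
u=-r_0^2z+T(z)\ ,\qquad T(+\infty)=0\ ,
\end{equation}
so that $\varphi=\Omega(u-T)$. For the LSO plunge $\Delta=z^2+2z+3$ and
\begin{eqnarray}
\fl T=-2\ln\frac{z^2}{\Delta}-\frac{12(2z+1)}{\Delta}-44\sqrt2\,\arctan\frac{\sqrt2}{1+z}=-\frac{108}{z}+\O(z^{-2})\ ,\label{eq:T}\\
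\fl J=36\left[1-3z^{-2}+7z^{-3}+\O(z^{-4})\right].\label{eq:Jexp}
\end{eqnarray}

\subsection{The orbit at complex phase}

\begin{lemma}
\label{lem:orbit}
Let $0\le\gamma\le1/2$. In the half-plane $\Re v>0$ the functions $r$ and $J$ are holomorphic, and

(i) $\Re J>0$;

(ii) $r\notin(-\infty,2]$, and $|\Im R_*|<2\pi$ for the principal branch of the logarithm.
\end{lemma}

\noindent{\it Proof.} The quadratic $\Delta$ has positive coefficients, so its zeros lie in $\Re v<0$. The rational functions $r$ and $J-4/v$ therefore have no pole in $\Re v\geq0$ or at infinity, and the maximum principle applies to them.

(i) On the boundary $v=\rmi y$, equation~(\ref{eq:J}) gives $\Re J=r_0^2(1-\gamma)P/|\Delta|^4$, where $P=P_0+P_1y^2+P_2y^4+P_3y^6+\beta^2y^8$ and
\begin{eqnarray*}
P_0=24-16\gamma\ \geq\ 16\ ,\\
P_1=-15+84\gamma-44\gamma^2\ \geq\ -15(1-4\gamma)\ ,\\
P_2=7-44\gamma+104\gamma^2-40\gamma^3\ \geq\ 1/4+4(1-4\gamma)^2\ ,\\
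P_3=-1+12\gamma-36\gamma^2+48\gamma^3-12\gamma^4\ \geq\ -\beta\ .
\end{eqnarray*}
In the last three inequalities, $\gamma\le1/2$ shows that the left side minus the right side is at least $2\gamma$, $11/4-12\gamma+20\gamma^2$ and $\gamma(10-34\gamma+42\gamma^2)$, respectively. The two quadratics here have negative discriminant. With $x=(1-4\gamma)y^2$ we obtain
\[
P\geq(16-15x+4x^2)+y^4(\beta y^2-1/2)^2>0\ .
\]
Since $4/v$ is imaginary on the boundary, $\Re(J-4/v)\geq0$ there, and hence in the half-plane. Thus $\Re J\geq\Re(4/v)>0$.

(ii) We have $(r-6)\Delta=-4\alpha-8\gamma v+4\gamma(2-3\gamma)v^2$. On $v=\rmi y$ this gives
\[
|\Delta|^2\left(18-|r-6|^2\right)=2\left(\alpha^2-2L_1y^2+L_2y^4\right),
\]
with $L_1=9-24\gamma+2\gamma^2+12\gamma^3$ and $L_2=9\beta^2-8\gamma^2(2-3\gamma)^2$. The right side is non-negative, because
\[
\alpha^2L_2-L_1^2=8\gamma^2\left[(7-6\gamma)(3-4\gamma)^2-\alpha^2(2-3\gamma)^2\right]\geq0\ .
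\]
The last step uses $7-6\gamma\geq4$ and $2(3-4\gamma)\geq\alpha(2-3\gamma)>0$. Therefore $|r-6|\le3\sqrt2$ in the half-plane. A real $r\le2$ in this disc would have $A\le0$, that is $\sigma^2\geq1$. This is impossible, since $|1+\gamma v|<|1+v|$.

Now write $r-2=X+\rmi Y$. By symmetry we may assume $0<Y\le3\sqrt2<3\pi/2$. The inequality $\Im R_*=Y+2\arg(X+\rmi Y)<2\pi$ is equivalent to $X>-Y\cot(Y/2)$. The function $-Y\cot(Y/2)$ is convex on $[0,2\pi)$, as all its Taylor coefficients after the first are non-negative. It equals $-2$, $0$, $3\pi/2$ at $Y=0$, $\pi$, $3\pi/2$. It is thus enough that the disc lie to the right of the two lines $X=2(Y-\pi)/\pi$ and $X=3(Y-\pi)$. Its centre $(4,0)$ does so, at distances $6\pi/\sqrt{\pi^2+4}>5$ and $(4+3\pi)/\sqrt{10}$. Both exceed $3\sqrt2$, because $(4+3\pi)^2>180.2$. \hfill$\square$

\medskip

The lemma applies whenever $\Re z>0$. We include the circular orbit in the domain as follows:
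\begin{equation}
\fl \D=\left\{\begin{array}{ll}
\{|q|<1\}\ ,\quad q\equiv\rme^{-2\sqrt\gamma\,z}\ , & \gamma>0\ ,\\
\{\Re z>0\}\cup\{|z|>R\}\cup\{\infty\}\ , & \gamma=0\ ,
\end{array}\right.
\end{equation}
where $R$ is large. For $\gamma>0$, the map $v=(1-q)/[\sqrt\gamma(1+q)]$ takes $\D$ onto $\Re v>0$, and $\rmd T/\rmd q=(J-r_0^2)/(2\sqrt\gamma\,q)$ is regular at $q=0$. In both cases $\sigma$, $r$, $R_*$, $J^{\pm1}$, $\rmd t/\rmd u$ and $T$ are holomorphic on $\D$, and (ii) holds there.

Going back along the orbit by a retarded time $\tau\geq0$ defines a flow $z_\tau$:
\begin{equation}
\frac{\rmd z_\tau}{\rmd\tau}=\frac1{J(z_\tau)}\ ,\qquad z_0=z\ ,\qquad u(z_\tau)=u(z)-\tau\ .
\end{equation}
On any half-plane $\Re z\geq c>0$, the values of $J$ lie in a compact subset of $\Re J>0$. The flow therefore exists for all $\tau\geq0$, is holomorphic in $z$, and obeys
\begin{equation}
\Re z_\tau\geq\Re z+c'\tau\qquad\mbox{for some }c'=c'(c)>0\ .
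\label{eq:flow}
\end{equation}

\section{Gravitational wave generation}
\label{sec:perturbations}

We fix a multipole with $\ell\geq2$, of either parity, and drop its labels. The master function satisfies
\begin{equation}
\fl \left(\de_t^2-\de_{r_*}^2+V\right)\Psi=\rme^{-\rmi m\varphi(t)}\left[G\,\delta(r_*-R_*(t))+F\,\de_{r_*}\delta(r_*-R_*(t))\right],
\end{equation}
where $G$ and $F$ are evaluated at the particle. The potentials and sources are given in~\cite{MP05,NDT}, and we need only the following properties. The potential $V$ is positive for $r>2$, vanishes at $r=2$ and is $\O(r^{-2})$ at infinity. It is rational in $r$, with poles at most at $r=0$ and $r=-6/(\ell^2+\ell-2)$. The coefficients $G$ and $F$ are polynomial in $p_{r_*}$ and rational in $r$, with poles at most at these two points and at $r=2$. By lemma~\ref{lem:orbit}, $G$ and $F$ are holomorphic on $\D$.

Let $s=-\rmi\omega$, and let $\rme^{sr_*}\chi(s,r_*)$ be the homogeneous solution that is ingoing at the horizon, with $\chi\to1$ there. Let $W(s)$ be its Wronskian with the solution that behaves as $\rme^{-sr_*}$ at infinity. For $\Re s>0$,
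\begin{equation}
\fl \chi(s,r_*)=1+\int_0^\infty\frac{1-\rme^{-2sx}}{2s}\,(V\chi)(r_*-x)\,\rmd x\ ,\qquad
W=2s+\int_{-\infty}^{\infty}V\chi\,\rmd r_*\ .
\label{eq:volterra}
\end{equation}
Because $V>0$, $W$ has no zero in $\Re s>0$. Flux conservation gives $|W|\geq2|s|$ for imaginary $s\ne0$.

We use two further known facts. First, $\chi$ and $W$ continue analytically to the $s$ plane cut along $(-\infty,0]$, where the zeros of $W$ are the QNMs~\cite{Leaver86}. Second, $W$ is the same for both parities~\cite{Chandra}, and as $s\to0$ it behaves as~\cite{PS95,MST96}
\begin{equation}
W(s)\propto s^{-\ell}\left[1+2s\ln s+\O(s)\right].
\label{eq:lowfreq}
\end{equation}

We define
\begin{equation}
\fl K(s,r_*)=\frac{\chi(s,r_*)}{W(s)}\ ,\qquad
Q(s,z)=\frac{\rmd t}{\rmd u}\Big[G\,K-F\,(s+\de_{r_*})K\Big]_{r_*=R_*(z)}\ .
\label{eq:Q}
\end{equation}
The Laplace transform of the retarded Green function, for an observer at null infinity, is $\rme^{sr_*}K$. An element $\rmd u$ of the worldline therefore contributes $\rme^{-su-\rmi m\varphi}Q\,\rmd u$ to the Laplace transform of the waveform.

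Since $\de_{r_*}^2K=VK-2s\,\de_{r_*}K$, each Taylor coefficient of $Q$ at the circular orbit is an explicit linear combination of $K$ and $\de_{r_*}K$ at $r=r_0$. We call these two functions of $s$ the \emph{circular-orbit data}. They are the quantities that enter the radiation from a circular orbit, and convergent series for them are known~\cite{MST96}.

Set $s_0=-\rmi m\Omega$ and $f=\rme^{-s_0T}Q$, so that $\rme^{-\rmi m\varphi}Q=\rme^{s_0u}f$. For $m\neq0$ let
\begin{equation}
\rho=\min\Big\{|m|\Omega\ ,\ \min_{\rm QNM}|\omega_{\rm QNM}-m\Omega|\Big\}>0\ .
\end{equation}

\begin{lemma}
\label{lem:kernel}
The function $f$ is holomorphic on $\{\Re s>0\}\times\D$ and, if $m\ne0$, on $\{|s-s_0|<\rho\}\times\D$. For $\Re s>0$,
\begin{equation}
f(s,z)=g(z)+\int_0^\infty\rme^{-s\tau}n(\tau,z)\,\rmd\tau\ ,
\label{eq:kernel}
\end{equation}
where $g$ and $n$ are holomorphic on $\D$ and $n$ is continuous in $\tau$. For every $\eta>0$, $|n|\le C_\eta\rme^{\eta\tau}$ uniformly on compact subsets of $\D$.
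\end{lemma}

\noindent{\it Proof.} We have $(r/2-1)\,\rme^{r/2-1}=\rme^{r_*/2-1}$. In the strip $|\Im r_*|<2\pi$ the right side avoids $(-\infty,0]$. The principal branch of the Lambert function thus makes $r(r_*)$ holomorphic in the strip, with $r\notin(-\infty,2]$. So $V$ is holomorphic there, and $V$ and $\de_{r_*}V$ are $\O(\rme^{\Re r_*/2})$ as $\Re r_*\to-\infty$.

The integral in the equation~(\ref{eq:volterra}) for $\chi$ runs along a horizontal half-line, which stays in the strip, and its kernel is bounded by $1/|s|$. Iteration converges and shows that $\chi$ is holomorphic in the strip. The same is true in the disc $|s-s_0|<\rho$, because $\chi$ solves a linear differential equation with holomorphic coefficients. By lemma~\ref{lem:orbit}(ii), $R_*$ maps $\D$ into the strip. This proves the first claim.

For large $|s|$ with $\Re s>0$, one iteration and one integration by parts give
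\[
\fl \chi=1+\frac1{2s}\int_{-\infty}^{r_*}V+\O(s^{-2})\ ,\qquad \de_{r_*}\chi=\O(s^{-1})\ ,\qquad W=2s+\int_{-\infty}^\infty V+\O(s^{-1})\ .
\]
Hence $f=g+g_1/s+\O(s^{-2})$, uniformly for $\Re s\geq\eta$ and on compact subsets of $\D$. The inverse Laplace integral of the remainder converges absolutely on $\Re s=\eta$. This gives~(\ref{eq:kernel}) and the bound on $n$. \hfill$\square$

\medskip

The source has been active for an infinite time, and we select the retarded solution in the usual way. We multiply the source by $\rme^{\varepsilon u}$, with $u$ the retarded time of the particle, and let $\varepsilon\to0^+$. Adding the contributions of the worldline elements, we find that the waveform at null infinity is $\rme^{(s_0+\varepsilon)u}H_\varepsilon$, where
\begin{equation}
H_\varepsilon(z)=g(z)+\int_0^\infty\rme^{-(s_0+\varepsilon)\tau}\,n(\tau,z_\tau)\,\rmd\tau\ .
\label{eq:H}
\end{equation}
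By~(\ref{eq:flow}) and lemma~\ref{lem:kernel}, $H_\varepsilon$ is holomorphic in $\Re z>0$. We show below that $H=\lim_{\varepsilon\to0}H_\varepsilon$ exists. The waveform then has the factorized form
\begin{equation}
\Psi(u)=\rme^{-\rmi m\varphi}\,\h\ ,\qquad \h=\rme^{s_0T}H\ ,
\end{equation}
with all quantities evaluated at the point $z(u)$ of the orbit.

\section{Plunge from an unstable circular orbit}
\label{sec:critical}

For $r_0<6$ the circular orbit has Lyapunov exponent $\Lambda=2\sqrt\gamma/r_0^2$. We put $s_k=s_0+k\Lambda$, which corresponds to $\omega=m\Omega+\rmi k\Lambda$. The symbol $[q^k]$ extracts the coefficient of $q^k$ from a Taylor series.

\begin{theorem}
\label{th:crit}
Let $4\le r_0<6$. For every multipole and every retarded time,
\begin{equation}
\fl \h=\sum_{n=0}^\infty a_nq^n\ ,\qquad
a_n=\sum_{k=0}^n\Big([q^{n-k}]\,\rme^{s_kT}\Big)\Big([q^k]\,\frac{J}{r_0^2}\,\rme^{-s_kT}Q(s_k,\cdot)\Big)\ .
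\label{eq:crit}
\end{equation}
For $m=0$ the term $k=0$ is to be read as zero. Given $q_1<q_2<1$, the error after $N$ terms is $\O((q/q_2)^N)$, uniformly for $0<q\le q_1$.
\end{theorem}

\noindent{\it Proof.} Using $q$ as the variable, we rewrite~(\ref{eq:H}) as
\begin{equation}
\fl H_\varepsilon=f(s_0+\varepsilon,0)+g(q)-g(0)+\int_0^\infty\rme^{-(s_0+\varepsilon)\tau}\left[n(\tau,q_\tau)-n(\tau,0)\right]\rmd\tau\ .
\label{eq:Hq}
\end{equation}
The flow $\rmd q_\tau/\rmd\tau=-2\sqrt\gamma\,q_\tau/J(q_\tau)$ is holomorphic in the unit disc. By~(\ref{eq:flow}), $q_\tau$ decays exponentially, uniformly on each smaller disc. Taking $\eta$ small in lemma~\ref{lem:kernel}, we see that the square bracket also decays exponentially. The first term of~(\ref{eq:Hq}) tends to $f(s_0,0)$ if $m\neq0$, and to zero by~(\ref{eq:lowfreq}) if $m=0$. Hence $H$ exists and is holomorphic in $|q|<1$. So is $\h$, which proves the convergence and the error bound.

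To find the coefficients, we use $\xi=\rme^{\Lambda u}=q\,\rme^{\Lambda T}$ as a coordinate near $q=0$. The flow is $\xi_\tau=\xi\rme^{-\Lambda\tau}$. We expand $f=\sum f_k(s)\xi^k$, and similarly $g$ and $n$. Cauchy's estimate gives $|n_k(\tau)|\le C^{k+1}\rme^{\Lambda\tau/2}$. For small $\xi$ we may therefore integrate~(\ref{eq:Hq}) term by term, and
\[
H=\sum_kf_k(s_k)\,\xi^k\ ,\qquad \h=\sum_kf_k(s_k)\,q^k\rme^{s_kT}\ .
\]
Finally, $\rmd\xi/\xi=(J/r_0^2)\,\rmd q/q$. Cauchy's formula $f_k=(2\pi\rmi)^{-1}\oint f\xi^{-k}\rmd\xi/\xi$ then identifies $f_k(s_k)$ with the second factor in~(\ref{eq:crit}). \hfill$\square$

\medskip

With $Q=Q_0(s)+Q_1(s)q+\dots$ and $J/r_0^2=1+J_1q+\dots$, the first coefficients are
\begin{equation}
a_0=Q_0(s_0)\ ,\qquad a_1=Q_1(s_1)-s_0J_1\,\frac{Q_0(s_1)-Q_0(s_0)}{\Lambda}\ .
\end{equation}
The coefficient $a_0$ is the amplitude radiated by the circular orbit, as it must be. For $r_0=4$ the particle crosses the light ring $r=3$ at $q\simeq0.42$. At that retarded time the error is therefore $\O(0.43^N)$.

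\section{Plunge from the last stable orbit: waveforms}
\label{sec:lso}

We now take $r_0=6$ and $m\neq0$, so that
\begin{equation}
z=-\frac{\varphi}{\sqrt6}=\sqrt{\frac{2r}{6-r}}-1\ .
\end{equation}
Here $\Lambda=0$ and the frequencies $s_k$ merge, so that differences in $s$ are replaced by derivatives. We define numbers $a_n$ by the identity of formal series
\begin{equation}
\fl \sum_{n\geq0}\frac{a_n}{z^n}=\sum_{k\geq0}\frac1{k!}\left[-\frac1J\frac{\rmd}{\rmd z}+s_0\left(\frac{36}{J}-1\right)\right]^k\de_s^kQ(s_0,z)\ .
\label{eq:an}
\end{equation}
The operator in brackets raises the order in $1/z$. Hence $a_n$ is a finite combination of the circular-orbit data and of at most $n$ of their frequency derivatives, all taken at $\omega=m\Omega$. Write $Q=\sum Q_j(s)z^{-j}$. Then $Q_1=0$, because $r-6=\O(z^{-2})$ and $p_{r_*}=\O(z^{-3})$. With primes denoting $\de_s$ at $s_0$, equation~(\ref{eq:Jexp}) gives
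\begin{equation}
\fl a_0=Q_0\ ,\quad a_1=0\ ,\quad a_2=Q_2+3s_0Q_0'\ ,\quad a_3=Q_3-7s_0Q_0'+\frac{Q_2'}{18}+\frac{s_0Q_0''}{12}\ .
\end{equation}

\begin{theorem}
\label{th:lso}
The series $B(\zeta)=\sum a_n\zeta^n/n!$ converges for $|\zeta|<36\rho$ and continues analytically to $\Re\zeta>0$. Statements (a)--(c) hold for every $z>0$, that is, at every retarded time.

(a) The exact waveform is the Borel sum
\begin{equation}
\h(z)=z\int_0^\infty\rme^{-z\zeta}B(\zeta)\,\rmd\zeta\ .
\label{eq:borel}
\end{equation}

(b) Let $0<\kappa<108\rho/\pi$, and let $\left[{n\atop k}\right]$ be the unsigned Stirling numbers of the first kind. Then
\begin{equation}
\fl \Psi=\rme^{\rmi m\sqrt6\,z}\sum_{n=0}^\infty\frac{c_n}{(\kappa z+1)(\kappa z+2)\cdots(\kappa z+n)}\ ,\qquad
c_n=\sum_{k=0}^n\left[{n\atop k}\right]\kappa^ka_k\ .
\label{eq:factorial}
\end{equation}
The series converges absolutely. The error after $N$ terms is $\O(N^{-\kappa z+\eta})$ for every $\eta>0$.

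(c) Let $0<\kappa'<12\sqrt3\,\rho$ and $\zeta(w)=\kappa'[(1-w)^{-1}-(1-w)]$. Write $B(\zeta(w))=\sum d_nw^n$, so that $d_n$ is a linear combination of $a_0,\dots,a_n$. For every sufficiently small $c_*>0$,
\begin{equation}
\fl \h(z)=z\int_0^{c_*\sqrt N}\rme^{-z\zeta}\sum_{n=0}^Nd_n\,w(\zeta)^n\,\rmd\zeta+\O\left(\rme^{-\sqrt N}+\rme^{-c_*z\sqrt N/2}\right),
\label{eq:conformal}
\end{equation}
where $w(\zeta)\in[0,1)$ is the inverse of $\zeta(w)$.

(d) If $a_0\neq0$, the radius of convergence of $B$ is at most $\sqrt6\,|m|$. In particular, $\sum a_nz^{-n}$ diverges for every $z$.
\end{theorem}

The parameters $\kappa$, $\kappa'$ and $c_*$ affect the rate of convergence but not the limit. In the proof we first obtain~(\ref{eq:borel}) at early times and then extend it to all times.

\subsection{Early times}
\label{sbsc:early}

By~(\ref{eq:T}), $1/u$ is a coordinate near $z=\infty$. There is thus a $u_0>0$ such that, for $|u|>u_0$,
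\begin{equation}
f=\sum_{j\geq0}f_j(s)\,u^{-j}\ ,\qquad |f_j(s)|\le{\cal M}(s)\,u_0^j\ ,
\label{eq:laurent}
\end{equation}
with similar expansions for $g$ and $n$. Let $\Sigma=\{\Re x>0\}\cup\{|x|<\rho\}$. By lemma~\ref{lem:kernel}, ${\cal M}(s_0+x)$ is bounded on compact subsets of $\Sigma$ and on each half-plane $\Re x\geq\eta>0$.

Choose $z_1$ so large that the half-plane $\Re z\geq z_1$ lies in this coordinate patch and has $\Re u\le-2u_0$. The flow preserves this half-plane. For $j\geq1$,
\begin{equation}
(u-\tau)^{-j}=(-1)^j\int_0^\infty\rme^{x(u-\tau)}\frac{x^{j-1}}{(j-1)!}\,\rmd x\ .
\label{eq:power}
\end{equation}
We insert this into~(\ref{eq:H}). All sums and integrals converge absolutely, as one sees by taking $\eta<\varepsilon$ in lemma~\ref{lem:kernel}. The $\tau$ integral, together with the term $g$, produces $f_j(s_0+\varepsilon+x)$. The sum over $j$ is bounded by $C\rme^{u_0x}$ uniformly in $\varepsilon$. The limit $\varepsilon\to0$ therefore exists uniformly on $\Re z\geq z_1$, and
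\begin{equation}
\fl H=f_0(s_0)+\int_0^\infty\rme^{xu}b(x)\,\rmd x\ ,\qquad
b(x)=\sum_{j\geq1}(-1)^jf_j(s_0+x)\frac{x^{j-1}}{(j-1)!}\ .
\label{eq:b}
\end{equation}
The function $b$ is holomorphic on $\Sigma$, and $|b(x)|\le u_0\,{\cal M}(s_0+x)\,\rme^{u_0|x|}$.

We now return from $u=-36z+T$ to $z$. Expand $\rme^{sT(z)}=\sum e_k(s)z^{-k}$ and set $E(s,\zeta)=\sum e_k(s)\zeta^k/k!$. By Cauchy's estimate, $E$ is entire and $|E|\le\rme^{C(|s|+|\zeta|)}$. Moreover $E(s,0)=1$, and $\rme^{sT}=z\int_0^\infty\rme^{-z\zeta}E(s,\zeta)\,\rmd\zeta$ for large $\Re z$. Substituting this into $\h=\rme^{s_0T}H$, we obtain~(\ref{eq:borel}) for large $\Re z$, with
\begin{equation}
B(\zeta)=f_0(s_0)\,E(s_0,\zeta)+\int_0^{\zeta/36}b(x)\,E(s_0+x,\zeta-36x)\,\rmd x\ .
\label{eq:B}
\end{equation}
This function is holomorphic on the star-shaped domain $36\Sigma$. Integrating along the broken line $0\to\eta/36\to\zeta/36$ shows that, for each $\eta>0$,
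\begin{equation}
|B(\zeta)|\le C\rme^{C|\zeta|}\qquad\mbox{for }\Re\zeta\geq\eta\ .
\label{eq:type}
\end{equation}

It remains to identify the Taylor coefficients of $B$. By~(\ref{eq:power}), a factor $x^k$ under the integral in~(\ref{eq:b}) acts as $\de_u^k$. Watson's lemma thus gives $H\sim\sum_k\de_u^k\de_s^kf(s_0,u)/k!$ as $u\to-\infty$. The operator $\rme^{s_0T}\de_u\,\rme^{-s_0T}$ is the bracket in~(\ref{eq:an}), so $\h\sim\sum a_nz^{-n}$. Applying Watson's lemma to~(\ref{eq:borel}) then gives $B^{(n)}(0)=a_n$.

\subsection{Continuation through merger and ringdown}
\label{sbsc:late}

We first show that $H$ exists and is holomorphic in the whole half-plane $\Re z>0$. Let $z$ range over a compact subset of it. By~(\ref{eq:flow}) there is a $\tau_0$ with $\Re z_{\tau_0}\geq z_1$. The part $\tau\le\tau_0$ of~(\ref{eq:H}) is holomorphic in $z$ and continuous at $\varepsilon=0$. The rest is $\rme^{-(s_0+\varepsilon)\tau_0}$ times an expression of the form~(\ref{eq:H}), evaluated at $z_{\tau_0}$, in which $f$ is replaced by
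\[
\int_0^\infty\rme^{-s\tau}n(\tau+\tau_0,\cdot)\,\rmd\tau=\rme^{s\tau_0}\left[f-g-\int_0^{\tau_0}\rme^{-s\tau}n\,\rmd\tau\right].
\]
The left side is bounded for $\Re s\geq\eta$, and the right side is holomorphic near $s_0$. The argument that led to~(\ref{eq:b}) therefore applies. Thus $H_\varepsilon$ converges uniformly on the compact set, and $\h$ is holomorphic in $\Re z>0$.

Next we improve the bound~(\ref{eq:type}) near the positive real axis. Rotating the ray in~(\ref{eq:borel}) to $\arg\zeta=\pm\pi/4$ extends $\h$ to a bounded holomorphic function on $\{|z|\geq R',\ |\arg z|\le2\pi/3\}$, for some $R'$. Fix any $c>0$. Let $\Gamma$ consist of the segment from $c-\rmi R'$ to $c+\rmi R'$ and of the two rays that leave its ends in the directions $\rme^{\mp2\pi\rmi/3}$. We orient $\Gamma$ upwards. By the previous paragraph and Jordan's lemma, the contour of the inverse Laplace transform can be moved onto $\Gamma$:
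\begin{equation}
B(\zeta)=\frac1{2\pi\rmi}\int_\Gamma\rme^{z\zeta}\,\h(z)\,\frac{\rmd z}{z}\ .
\end{equation}
This holds for $\zeta>0$, and by analyticity for $|\arg\zeta|<\pi/6$. For $|\zeta|\geq1$ and $|\arg\zeta|\le\pi/12$ it gives $|B|\le C\exp(c\Re\zeta+R'|\Im\zeta|)$. Using Cauchy's estimate for the derivative, we conclude that on every half-strip $\Re\zeta\geq1$, $|\Im\zeta|\le{\rm const}$,
\begin{equation}
|B(\zeta)|+|B'(\zeta)|\le C_c\,\rme^{c\Re\zeta}\qquad\mbox{for every }c>0\ .
\label{eq:subexp}
\end{equation}
Both sides of~(\ref{eq:borel}) are therefore holomorphic in $\Re z>0$. They agree for large $z$, and hence everywhere. This proves (a).

\subsection{Convergence of the resummed series}

To prove (b), put $\zeta=-\kappa\ln(1-w)$ with $|w|\le1$, $w\ne1$, and let $\theta=\arg(1-w)$. Then $|1-w|\le2\cos\theta$ and $|\Im\zeta|\le\kappa\pi/2$. If $\Re\zeta\le0$, then $|1-w|\geq1$. In that case $|\theta|\le\pi/3$ and
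\[
|\zeta|^2/\kappa^2\le\ln^2(2\cos\theta)+\theta^2\le\pi^2/9\ .
\]
The last step holds because the middle expression increases on $[0,\pi/3]$, as follows from $\tan\theta\,\ln(2\cos\theta)\le(2/\rme)\sin\theta\le\theta$. Since $\kappa\pi/3<36\rho$, all these values of $\zeta$ lie in $36\Sigma$.

Thus $\Phi(w)=B(-\kappa\ln(1-w))$ is holomorphic on the closed unit disc, except at $w=1$. By~(\ref{eq:subexp}), $|\Phi'(w)|\le C_\eta|1-w|^{-1-\eta}$ for every $\eta>0$. Cauchy's formula for $\Phi'$ on the circle $|w|=1-1/n$ shows that the Taylor coefficients of $\Phi$ are $\O(n^{-1+\eta})$. These coefficients equal $c_n/n!$, because $[-\ln(1-w)]^k/k!=\sum_n\left[{n\atop k}\right]w^n/n!$. Finally,
\[
\fl z\int_0^\infty\rme^{-z\zeta}w^n\,\rmd\zeta=\kappa z\int_0^1(1-w)^{\kappa z-1}w^n\,\rmd w=\frac{n!}{(\kappa z+1)\cdots(\kappa z+n)}=\O(n^{-\kappa z})\ .
\]
We may therefore integrate~(\ref{eq:borel}) term by term, which gives~(\ref{eq:factorial}) and the error bound.

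The same estimate gives uniform convergence on each half-plane $\Re z\geq c>0$. The series can thus be differentiated term by term. It also yields the instantaneous frequency and the energy and angular momentum fluxes of the multipole.

To prove (c), let $y=1-w$, again with $|w|\le1$ and $\theta=\arg y$. Now $\Re\zeta=\kappa'(|y|^{-2}-1)\Re y$, which is positive unless $|y|\geq1$. For $|y|\geq1$, the inequality $|y|\le2\cos\theta$ gives
\[
|\zeta/\kappa'|^2=|y|^2+|y|^{-2}+2-4\cos^2\theta\le3\ .
\]
Hence $\zeta\in36\Sigma$. Also $\Re(1/y)\geq1/2$, so that $\Re\zeta\geq\kappa'/4$ when $|y|\le1/4$. By~(\ref{eq:type}), $|B(\zeta(w))|\le C\exp(C/|1-w|)$ in the disc. Cauchy's estimate on $|w|=1-n^{-1/2}$ gives $|d_n|\le C\rme^{C_1\sqrt n}$ for some $C_1$.

For $0\le\zeta\le S$ we have $1/y\le1+S/\kappa'$, and so $w\le\exp[-\kappa'/(S+\kappa')]$. Take $S=c_*\sqrt N$ with $c_*\le\kappa'/(2C_1+4)$, and $N$ so large that $S\geq\kappa'$. For $n>N$ we have $\sqrt n\le n/\sqrt N$, whence $|d_n|w^n\le C\rme^{-2n/\sqrt N}$. These terms sum to $\O(\rme^{-\sqrt N})$. By~(\ref{eq:subexp}) with $c=z/2$, the part $\zeta>S$ of~(\ref{eq:borel}) is $\O(\rme^{-zS/2})$. This proves~(\ref{eq:conformal}).

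\subsection{Divergence of the unresummed series}

Suppose that $B$ converges in a disc of radius larger than $36|s_0|=\sqrt6\,|m|$. Differentiating~(\ref{eq:B}) gives a Volterra equation of the second kind for $b$, with an entire kernel. Its solution by iteration shows that $b$ is holomorphic in a disc of radius larger than $|s_0|$. This disc contains $x=-s_0$, which corresponds to $s=0$.

The product $W(s_0+x)\,b(x)$ is the series in~(\ref{eq:b}) with $K$ replaced by $\chi$. It is holomorphic near $s=0$, because $V=\O(\rme^{r_*/2})$ makes the iteration for $\chi$ converge for $\Re s>-1/4$. Moreover $b$ is not identically zero: from $T=3888/u+\O(u^{-2})$ and $Q_1=0$ we get $b(0)=-f_1(s_0)=3888\,s_0a_0$. It follows that $W=(Wb)/b$ is meromorphic at $s=0$, which contradicts~(\ref{eq:lowfreq}). This proves (d) and completes the proof of theorem~\ref{th:lso}. \hfill$\square$

\medskip

For $\ell=m=2$ we have $m\Omega\simeq0.136$. The nearest QNM, $\omega\simeq0.374-0.089\,\rmi$~\cite{Leaver85}, is at distance $0.25$ from this frequency. Thus $\rho=m\Omega$, and the lower and upper bounds on the radius of convergence of $B$ coincide:
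\begin{equation}
\limsup_{n\to\infty}\left(|a_n|/n!\right)^{1/n}=\frac{1}{2\sqrt6}\ .
\end{equation}
The rate of divergence is set by the zero-frequency branch point, which is also responsible for the late-time tail. Any $\kappa<6\sqrt6/\pi\simeq4.68$ is admissible in~(\ref{eq:factorial}). With $\kappa=4.5$, the error at the retarded time of the light-ring crossing, $z=\sqrt2-1$, is $\O(N^{-1.8})$.

For $m=0$ the branch point sits at $x=0$, and the series are not available. However, by~(\ref{eq:lowfreq}) $f$ stays bounded as $s\to0$ with $\Re s>0$. This is all that sections~\ref{sbsc:early} and~\ref{sbsc:late} need, apart from the identification of the Taylor coefficients. The representation~(\ref{eq:borel}) therefore still holds at all times, with $B$ defined by~(\ref{eq:b}) and~(\ref{eq:B}).

\subsection{Leading effect of radiation reaction}

We take the following result of the transition analysis from Ori and Thorne~\cite{OT00}. To leading order in $\nu$, the body emerges from the transition on a geodesic whose constants differ from those of the LSO by
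\begin{equation}
\delta p_\varphi\simeq-1.40\,\nu^{4/5}\ ,\qquad \delta\hat H=\Omega\,\delta p_\varphi\ .
\end{equation}
We show that the corresponding first variation $\delta\Psi$ of the waveform can be summed in the same way.

We linearize $\rmd^2r^{-1}/\rmd\varphi^2+r^{-1}=p_\varphi^{-2}+3r^{-2}$ at fixed $\varphi$, using $6/r-1=2/(1+z)^2$. Up to a rotation, the solution with $\delta\hat H=\Omega\,\delta p_\varphi$ is
\begin{equation}
\delta\left(\frac1r\right)=\frac{\delta p_\varphi}{20\sqrt3}\,(1+z)^2\ .
\end{equation}
By~(\ref{eq:geo}), $\delta(\rmd t/\rmd z)$ is then a rational function of $(1+z)^2$, and so has no residue at infinity. Hence $\delta u$ is holomorphic on $\D$, except for a pole of order three at $z=\infty$. Its integration constant is a time translation. Varying the contribution $\rme^{-su-\rmi m\varphi}JQ\,|\rmd z|$ of a worldline element, we find that $\delta\Psi$ is generated by
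\begin{equation}
Q^{(1)}=J^{-1}\delta(JQ)-s\,Q\,\delta u=\sum_{i=0}^2s^i\left(G_iK+F_i\,\de_{r_*}K\right).
\end{equation}
Here $G_i$ and $F_i$ are holomorphic on $\D$, apart from poles of order at most three at infinity.

Two changes to the proof are needed. First, the series~(\ref{eq:laurent}) acquires finitely many terms $f_{-k}(s)u^k$. Each contributes the polynomial $(u+\de_s)^kf_{-k}(s_0)$ to $H$. After multiplication by $\rme^{s_0T}$, this is a polynomial in $z$ plus a convergent series in $1/z$. Second, a factor $s^i$ acts on $H$ as $(s_0+\de_u)^i$. This preserves holomorphy and multiplies $b$ by $(s_0+x)^i$. Neither change affects~(\ref{eq:type}) or the arguments that follow it.

Therefore $\rme^{\rmi m\varphi}\delta\Psi$ is a polynomial in $z$ of degree at most three, plus a function for which (a)--(c) hold at all retarded times. The polynomial and the coefficients of the series are both read off from~(\ref{eq:an}), with $Q$ replaced by $Q^{(1)}$.

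\section{Conclusions}

In~\cite{NDT} the merger waveform of an extreme-mass-ratio binary was computed numerically and approximated by two analytical pieces joined at the light ring. We have shown that, for the universal plunge, no junction is needed. The next-to-quasi-circular corrections at the LSO determine each multipole with $m\neq0$ exactly, and equations~(\ref{eq:factorial}) and~(\ref{eq:conformal}) reconstruct it with proven rates of convergence. This includes the interval around the peak that neither the stationary-phase approximation nor the QNM sum reaches~\cite{Bourg26}. The same holds for the $\nu^{4/5}$ correction and, with geometric convergence and for all $m$, for the critical plunges.

These results hold in linear perturbation theory, multipole by multipole, for a nonrotating black hole. The reduction of the radiating dynamics to the limiting geodesics is taken from the literature. The constants in the error bounds are not explicit, and the series have not been evaluated numerically. Convergence slows down at late times, since $z\propto\rme^{-u/4}$ there, so a QNM sum should remain the more economical description of the late ringdown. An extension to Kerr black holes would require analogues of lemmas~\ref{lem:orbit} and~\ref{lem:kernel} for the Teukolsky equation.

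\section*{References}
\begin{thebibliography}{99}
\bibitem{BD00} Buonanno A and Damour T 2000 {\it Phys. Rev.} D {\bf 62} 064015
\bibitem{OT00} Ori A and Thorne K S 2000 {\it Phys. Rev.} D {\bf 62} 124022
\bibitem{RW57} Regge T and Wheeler J A 1957 {\it Phys. Rev.} {\bf 108} 1063
\bibitem{Z70} Zerilli F J 1970 {\it Phys. Rev.} D {\bf 2} 2141
\bibitem{NDT} Nagar A, Damour T and Tartaglia A 2007 {\it Class. Quantum Grav.} {\bf 24} S109 (arXiv:gr-qc/0612096)
\bibitem{DN07} Damour T and Nagar A 2007 {\it Phys. Rev.} D {\bf 76} 064028
\bibitem{BN10} Bernuzzi S and Nagar A 2010 {\it Phys. Rev.} D {\bf 81} 084056
\bibitem{Nish26} Nishimura N, Buonanno A, Faggioli G, van de Meent M and Khanna G 2026 {\it Phys. Rev.} D {\bf 113} 124034
\bibitem{HK11} Hadar S and Kol B 2011 {\it Phys. Rev.} D {\bf 84} 044019
\bibitem{FO18} Folacci A and Ould El Hadj M 2018 {\it Phys. Rev.} D {\bf 98} 084008
\bibitem{KCP26} K\"uchler L, Comp\`ere G and Pound A 2026 {\it Class. Quantum Grav.} {\bf 43} 015018
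\bibitem{Fag25} Faggioli G, van de Meent M, Buonanno A and Khanna G 2025 arXiv:2507.05870
\bibitem{Lhost26} Lhost G, Campoleoni A, Comp\`ere G, Piovano G A and Whittall C 2026 arXiv:2612.24093
\bibitem{Bourg26} Bourg P, K\"uchler L, Leather B, Cunningham K, Lewis J, Pound A, Bonga B, Casals M and Panosso Macedo R 2026 arXiv:2609.06861
\bibitem{DeA26} De Amicis M, Cannizzaro E, Carullo G and Sberna L 2026 {\it Phys. Rev.} D {\bf 113} 024048
\bibitem{Ma26} Ma S 2026 arXiv:2604.08680
\bibitem{Su26} Su J, Khera N, Chowdhuri A, Casals M and Yang H 2026 arXiv:2608.17943
\bibitem{Weller26} Weller C, Laeuger A, Li F, Lu N, Nathan R S, Ma S, Chen Y and Sun L 2026 arXiv:2609.09531
\bibitem{HPS14} Hadar S, Porfyriadis A P and Strominger A 2014 {\it Phys. Rev.} D {\bf 90} 064045
\bibitem{CFHL18} Comp\`ere G, Fransen K, Hertog T and Long J 2018 {\it Class. Quantum Grav.} {\bf 35} 104002
\bibitem{Sokal80} Sokal A D 1980 {\it J. Math. Phys.} {\bf 21} 261
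\bibitem{DR07} Delabaere E and Rasoamanana J-M 2007 {\it Ann. Inst. Fourier} {\bf 57} 421
\bibitem{LGZJ80} Le Guillou J C and Zinn-Justin J 1980 {\it Phys. Rev.} B {\bf 21} 3976
\bibitem{Chandra} Chandrasekhar S 1983 {\it The Mathematical Theory of Black Holes} (Oxford: Clarendon)
\bibitem{MP05} Martel K and Poisson E 2005 {\it Phys. Rev.} D {\bf 71} 104003
\bibitem{Leaver86} Leaver E W 1986 {\it Phys. Rev.} D {\bf 34} 384
\bibitem{PS95} Poisson E and Sasaki M 1995 {\it Phys. Rev.} D {\bf 51} 5753
\bibitem{MST96} Mano S, Suzuki H and Takasugi E 1996 {\it Prog. Theor. Phys.} {\bf 96} 549
\bibitem{Leaver85} Leaver E W 1985 {\it Proc. R. Soc. Lond.} A {\bf 402} 285
\end{thebibliography}

\end{document}
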